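\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\db}{\overline\partial}
\newcommand{\leqs}{\lesssim}
\newcommand{\geqs}{\gtrsim}
\newcommand{\eqs}{\eqsim}
\DeclareMathOperator{\supp}{supp}

\title[Extension from singular hypersurfaces]{Extension of holomorphic functions from singular hypersurfaces with growth estimates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A26, 32A27, 32A37, 32C30, 32D15}
\keywords{Singular hypersurfaces, holomorphic extension, residue currents, integral formulas}

\begin{document}

\begin{abstract}
Let $X=\{f=0\}$ be a complex hypersurface which meets a strictly convex domain $D$ of $\cc^n$ and may be singular on $bD$. For $n=2$ and $X$ transverse to $bD$, Alexandre and Mazzilli proved that a holomorphic function on $X\cap D$ has a holomorphic extension in $L^q(D)$ or $BMO(D)$ as soon as it has a smooth extension with suitable antiholomorphic derivatives. We give a short proof of this theorem. Their residue current, glued from infinitely many pieces adapted to the branches of $X$, is replaced by a current given by one formula in the derivatives of $f$. The proof is the same in every dimension and does not need transversality.
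\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a pseudoconvex domain and $X$ an analytic set. By Cartan's Theorem B, every holomorphic function on $X\cap D$ extends holomorphically to $D$, and one would like to control the growth of an extension. When $X$ is smooth, much is known. Ohsawa and Takegoshi \cite{OT} obtained $L^2$ extensions from hyperplanes. In strictly pseudoconvex domains, bounded extensions were constructed by Henkin \cite{Hen} and Amar \cite{Ama}, and extensions in Hardy spaces by Cumenge \cite{Cum}. Andersson \cite{And} treated non-reduced structures on a smooth set.

Singularities of $X$ on the boundary $bD$ change the picture. Diederich and Mazzilli \cite{DM} found a bounded holomorphic function on a hypersurface of the ball which has no $L^2$ extension. Duquenoy and Mazzilli \cite{DuM} gave sufficient conditions for singularities of order two. Singularities of any order were reached by Alexandre and Mazzilli \cite[Theorem 1.1]{AM1} in strictly convex domains of $\cc^2$. In \cite{AM2} they carried their method over to strictly pseudoconvex domains of $\cc^n$, under additional assumptions on the singularities which lie on $bD$. The purpose of this article is to give a simpler proof of the theorem of \cite{AM1}.

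\medskip

Let $D=\{\rho<0\}$ be a bounded domain of $\cc^n$, $n\geq2$, where $\rho$ is smooth on $\cc^n$ with positive definite real Hessian. Let $X=\{f=0\}$ meet $D$, where $f$ is holomorphic near $\overline D$ and minimal, that is, without multiple factors. We denote by $m$ the largest order of vanishing of $f$ on $\overline D$. We call $X$ \emph{transverse} to $bD$ if at no point of $X\cap bD$ the tangent cone of $X$ contains the complex tangent space of $bD$. We put
$$\mu=m\ \text{ if $X$ is transverse to $bD$},\qquad \mu=2m\ \text{ otherwise},\qquad k=\mu+1.$$
The Koranyi coordinates $\zeta_1^*,\dots,\zeta_n^*$ at a point $\zeta$ close to $bD$ are orthonormal coordinates centered at $\zeta$ whose first axis is directed by the normal to the level set of $\rho$. Away from $bD$, any orthonormal coordinates will do. To a function $\tilde g\in C^\infty(D)$ we attach
$$\gamma(\zeta)=\sum_{|\alpha|\leq k}\left|\frac{\partial^{|\alpha|}\tilde g}{\partial\overline{\zeta^*}^{\alpha}}(\zeta)\right|\,|\rho(\zeta)|^{\alpha_1+\frac{\alpha_2+\dots+\alpha_n}2}.$$

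\begin{theorem}\label{main}
Let $q\in[1,+\infty]$ and let $g$ be holomorphic on $X\cap D$. Assume that $g$ has an extension $\tilde g\in C^\infty(D)$ such that
\begin{enumerate}[(a)]
\item $\gamma$ belongs to $L^q(D)$,
\item the antiholomorphic derivatives of $\tilde g$ of orders $1,\dots,k$ vanish on $X\cap D$.
\end{enumerate}
Then $g$ has a holomorphic extension $G$ to $D$, linear in $\tilde g$, such that
$$\|G\|_{L^q(D)}\leq C\|\gamma\|_{L^q(D)}\ \text{ if }q<+\infty,\qquad \|G\|_{BMO(D)}\leq C\|\gamma\|_{L^\infty(D)}\ \text{ if }q=+\infty.$$
The constant $C$ depends only on the fixed data $\rho$, $f$ and $q$.
\end{theorem}

Theorem 1.1 of \cite{AM1} is the case where $n=2$ and $X$ is transverse to $bD$. (Its vanishing condition concerns derivatives of positive order, as is made explicit in \cite{AM2}.) It also assumes that some $|\rho|^N\tilde g$ vanishes to a certain order $l$ on $bD$. We do not use this assumption, so $l$ is arbitrary. The value $k=m+1$ is the number of derivatives which occur in the estimates of \cite[Section 4]{AM1}. A comment in that paper suggests $k=m$, but Example \ref{ex} shows that $m+1$ cannot be lowered.

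We keep the general scheme of \cite{AM1}, which comes from the division formulas of Berndtsson \cite{Ber} and Mazzilli \cite{Maz}. One takes a current $T$ with $fT=1$, applies $\db T$ to a Berndtsson-Andersson kernel, and checks by exhausting $D$ that the result extends $g$. We also keep Mazzilli's idea of obtaining $T$ by differentiating a bounded quotient in antiholomorphic directions (see also \cite{LM}). In \cite{AM1,AM2} this quotient is $\overline W/f$, where the polynomial $W$ collects the branches of $X$ close to a given Koranyi ball. This choice accounts for most of the work. It requires a covering of $D$ by Koranyi balls with its counting lemmas, parametrizations of the branches and a Weierstrass preparation which are uniform up to $bD$, and estimates in which near and far branches are separated.

None of these steps is needed here. The derivatives of $f$ of order at most $m$ have no common zero, so one can write down, on the whole of $D$, an antiholomorphic differential operator $M$ with $M\overline f=1$. Since $M$ commutes with multiplication by $f$,
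$$T=M\big(\overline f/f\big)\qquad\text{satisfies}\qquad fT=M\overline f=1.$$
If $M$ is built from the metric of $-\log|\rho|$, the whole construction is affine invariant, and the kernel is estimated by Leibniz' rule after one linear change of variables. The structure theory of residue currents, quoted in \cite{AM1} to prove that $G=g$ on $X$, is replaced by a direct argument. The proof relies only on Theorem B, on the reproducing formula of \cite{BA}, and on the theorems of Weierstrass and Puiseux, which are used at one point and without estimates.

The criterion by divided differences of \cite[Theorem 1.2]{AM1} also follows without parametrizations, in the same generality. The definition of $c_\infty(g)$ is recalled in Section \ref{s5}.

\begin{corollary}\label{cor}
If $g$ is holomorphic on $X\cap D$ and $c_\infty(g)<+\infty$, then $g$ has a holomorphic extension $G$ with $\|G\|_{BMO(D)}\leq Cc_\infty(g)$, where $C$ does not depend on $g$.
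\end{corollary}

Section \ref{s2} introduces the metric and the reproducing kernel. The extension operator is constructed in Section \ref{s3} and estimated in Section \ref{s4}, which completes the proof of Theorem \ref{main}. Section \ref{s5} proves Corollary \ref{cor} and Section \ref{s6} contains the example.

\section{Notation and tools}\label{s2}

\subsection{Notation}
We write $A\leqs B$ if $A\leq CB$, where $C$ is independent of $g$, of $\tilde g$, of the points involved and of the parameter $\varepsilon$ below. We write $A\eqs B$ if $A\leqs B\leqs A$. Lebesgue measure is $dV$, and $\db^\alpha=\partial^{|\alpha|}/\partial\overline\zeta^\alpha$. Forms and the operator $\db$ always refer to the variable $\zeta$, and $\langle\sum\beta_id\zeta_i,\xi\rangle=\sum\beta_i\xi_i$. The $BMO(D)$ norm is the supremum of the mean oscillations on the intersections of $D$ with Euclidean balls centered in $D$.

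\subsection{A Hermitian metric}
For $\zeta\in D$, let $\|\cdot\|_\zeta$ be the Hermitian norm on $\cc^n$ given by the complex Hessian of $-\log|\rho|$ at $\zeta$. Then
\begin{equation}\label{metric}
\|\xi\|_\zeta^2\eqs\frac{|\xi|^2}{|\rho(\zeta)|}+\frac{|\langle\partial\rho(\zeta),\xi\rangle|^2}{|\rho(\zeta)|^2}
\eqs\frac{|\xi_1^*|^2}{|\rho(\zeta)|^2}+\frac{|\xi_2^*|^2+\dots+|\xi_n^*|^2}{|\rho(\zeta)|}.
\end{equation}
For a smooth function $\phi$, let $\nabla^j\phi$ be the $j$-linear form whose components are the holomorphic derivatives of $\phi$ of order $j$. It does not depend on the choice of complex affine coordinates. The metric induces a Hermitian product $(\cdot,\cdot)_\zeta$ on $j$-linear forms, namely the usual product of their components in an orthonormal basis for $\|\cdot\|_\zeta$. In any affine coordinates, the coefficients of this product are universal polynomials in the entries of the inverse matrix of the metric. By \eqref{metric},
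\begin{equation}\label{gamma}
\gamma(\zeta)\eqs\sum_{j=0}^k\big\|\nabla^j\overline{\tilde g}(\zeta)\big\|_\zeta .
\end{equation}
One gets an equivalent function $\gamma$ by iterating smooth normal and tangential vector fields instead of freezing them at $\zeta$. Indeed, a derivative which falls on a coefficient frees at least a factor $|\rho|^{1/2}$, and this pays for the change of one direction.

\subsection{The Berndtsson-Andersson kernel}
Set $\Phi(\zeta,z)=-\rho(\zeta)+\langle\partial\rho(\zeta),\zeta-z\rangle$. By strict convexity there is $c>0$ such that
\begin{equation}\label{convex}
2\operatorname{Re}\Phi(\zeta,z)\geq|\rho(\zeta)|+|\rho(z)|+c|\zeta-z|^2,\qquad \zeta,z\in D.
\end{equation}
For $\varepsilon\geq0$ we put, on $D_{-\varepsilon}=\{\rho<-\varepsilon\}$,
$$r_\varepsilon=-\rho-\varepsilon,\qquad\Phi_\varepsilon=\Phi-\varepsilon,\qquad Q_\varepsilon=\frac{\partial\rho}{r_\varepsilon},\qquad w_\varepsilon=1+\langle Q_\varepsilon,\zeta-z\rangle=\frac{\Phi_\varepsilon}{r_\varepsilon}.$$

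\begin{theorem}[Berndtsson-Andersson \cite{BA}]\label{thBA}
For each integer $N>n$ there is a constant $C_N$, depending only on $N$ and $n$, such that $P_\varepsilon=C_Nw_\varepsilon^{-N-1}(\db Q_\varepsilon)^n$ satisfies
$$h(z)=\int_{D_{-\varepsilon}}h\,P_\varepsilon(\cdot,z)$$
for all $z\in D_{-\varepsilon}$ and all $h$ holomorphic near $\overline{D_{-\varepsilon}}$.
\end{theorem}

From now on $N=\mu+n+2$. The next estimate is classical.

\begin{lemma}\label{integral}
For $s>-1$, $t>0$ and $z\in D$,
$$\int_D\frac{|\rho(\zeta)|^s}{|\Phi(\zeta,z)|^{n+1+s+t}}\,dV(\zeta)\leqs|\rho(z)|^{-t},$$
and the same holds with $\Phi(z,\zeta)$ in place of $\Phi(\zeta,z)$.
\end{lemma}

\begin{proof}
By \eqref{convex}, and since $\partial\rho$ is Lipschitz on $D$, both $|\Phi(\zeta,z)|$ and $|\Phi(z,\zeta)|$ are at least a constant times
$$d(\zeta)=|\rho(\zeta)|+|\rho(z)|+|\zeta-z|^2+|\langle\partial\rho(z),\zeta-z\rangle|.$$
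The set $\{\zeta\in D:d(\zeta)<R\}$ is empty for $R\leq|\rho(z)|$, and the integral of $|\rho|^s$ over it is $\leqs R^{n+1+s}$. It suffices to check this for small $R$. Then $z$ is close to $bD$, and from the Koranyi coordinates at $z$ we get coordinates $\rho,\operatorname{Im}\zeta_1^*,\zeta_2^*,\dots,\zeta_n^*$ on this set, with Jacobian $\eqs1$. The first two are $O(R)$ and the others are $O(R^{1/2})$, which gives the bound. It remains to sum over the shells $\{R\leq d<2R\}$ with $R=2^j|\rho(z)|$, $j\geq0$.
\end{proof}

\section{Construction of the current and of the operator}\label{s3}

\subsection{The current}
We measure the size of $f$ around $\zeta$ by
$$F(\zeta)=\Big(\sum_{j=0}^\mu\|\nabla^jf(\zeta)\|_\zeta^2\Big)^{1/2}.$$
The following lemma is all that the estimates require from the geometry of $X$.

\begin{lemma}\label{lower}
We have $F\geqs|\rho|^{\mu/2}$ on $D$.
\end{lemma}

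\begin{proof}
By compactness it suffices to work near a point $p\in\overline D$. Let $j\leq m$ be the order of $f$ at $p$, and choose a vector $e$ with $\nabla^jf(p)(e,\dots,e)\neq0$. For $\zeta\in D$ near $p$,
$$1\leqs|\nabla^jf(\zeta)(e,\dots,e)|\leq F(\zeta)\|e\|_\zeta^j .$$
As $\|e\|_\zeta\leqs|\rho(\zeta)|^{-1}$, we get $F\geqs|\rho|^m$. This is enough if $\mu=2m$ or if $p\in D$. If $p\in bD$ and $X$ is transverse to $bD$, we can choose $e$ in $\ker\partial\rho(p)$. The displayed inequality remains true for the orthogonal projection $e_\zeta$ of $e$ on $\ker\partial\rho(\zeta)$, and $\|e_\zeta\|_\zeta\leqs|\rho(\zeta)|^{-1/2}$. Hence $F\geqs|\rho|^{m/2}$.
\end{proof}

In particular $F>0$, and we define a differential operator with smooth coefficients on $D$ by
\begin{equation}\label{defM}
M\phi=\frac1{F^2}\sum_{j=0}^\mu\big(\nabla^jf,\nabla^j\overline\phi\big)_\zeta=\sum_{|\alpha|\leq\mu}c_\alpha\db^\alpha\phi .
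\end{equation}
By the definition of $F$, $M\overline f=1$. The transpose $L$ of $M$ acts on $(n,n)$-forms:
$$L(\phi\,dV)=\sum_{|\alpha|\leq\mu}(-1)^{|\alpha|}\db^\alpha(c_\alpha\phi)\,dV.$$
Neither $M$ nor $L$ depends on the choice of affine coordinates, and both commute with multiplication by holomorphic functions. For an $(n,n)$-form $\psi$ of class $C^\mu$ with compact support in $D$, we set
$$T[\psi]=\int_D\frac{\overline f}f\,L\psi .$$
Then
\begin{equation}\label{fT}
T[f\psi]=\int_D\overline f\,L\psi=\int_D(M\overline f)\,\psi=\int_D\psi .
\end{equation}

\subsection{Functions which annihilate $\db T$}
In this subsection, $\phi\in C^\infty(D)$ satisfies
\begin{equation}\label{flat}
\db^\alpha\phi=0\quad\text{on }X\cap D\text{ for }0\leq|\alpha|\leq k.
\end{equation}

\begin{lemma}\label{jets}
For each $a\in D$ there is a polynomial $p$ in $\zeta,\overline\zeta$ such that $\phi-fp$ vanishes at $a$ with all its derivatives of order at most $k$.
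\end{lemma}

\begin{proof}
If $a\notin X$, take a Taylor polynomial of $\phi/f$. Otherwise, choose affine coordinates $(\zeta',\zeta_n)$ centered at $a$ in which $f$ is a unit times a Weierstrass polynomial in $\zeta_n$, of degree $d$ say. Its discriminant $\Delta(\zeta')$ is not identically zero, because $f$ is minimal. Write the Taylor series of $\phi$ as $\sum_\alpha\overline\zeta^\alpha\phi_\alpha(\zeta)/\alpha!$, so that $\phi_\alpha\in\cc[[\zeta]]$ is the part free of $\overline\zeta$ in the Taylor series of $\db^\alpha\phi$. It suffices to show that $f$ divides $\phi_\alpha$ in $\cc[[\zeta]]$ for $|\alpha|\leq k$, since $p$ is then obtained by truncation.

By formal Weierstrass division, $\phi_\alpha$ is congruent modulo $f$ to some $S\in\cc[[\zeta']][\zeta_n]$ of degree less than $d$. Let $e\in\cc^{n-1}$ be such that $\Delta(te)\not\equiv0$. By Puiseux's theorem, $X$ contains $d$ curves $t\mapsto(t^{d!}e,y_i(t))$, where the $y_i$ are distinct holomorphic germs vanishing at $0$. The function $\db^\alpha\phi$ is zero along these curves. Keeping the terms free of $\overline t$ in its Taylor series, we get $\phi_\alpha(t^{d!}e,y_i(t))=0$. Thus $S(t^{d!}e,\cdot)$ has $d$ distinct roots in the integral domain $\cc[[t]]$, so it is zero. Such vectors $e$ are dense, hence $S=0$.
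\end{proof}

The next statement follows from Lemma \ref{jets} and Whitney's spectral theorem \cite{Whi}. We prove it directly, by Goursat's bisection argument applied to B-splines.

\begin{proposition}\label{kill}
For every $(n,n-1)$-form $\psi$ of class $C^k$ with compact support in $D$, we have $T[\db(\phi\psi)]=0$.
\end{proposition}

\begin{proof}
For $\chi\in C^k(D)$ put $\Lambda(\chi)=T[\db(\chi\psi)]$. The definition of $T$, \eqref{fT} and Stokes' formula give
$$|\Lambda(\chi)|\leq C_\psi\sum_{|\alpha|\leq k}\int_{\supp\psi}|\db^\alpha\chi|\,dV,\qquad\Lambda(f\chi)=\int_D\db(\chi\psi)=0.$$
Let $\theta_j$ be the convolution of $k+2$ copies of the uniform probability density on the cube $[0,2^{-j}]^{2n}$. It is of class $C^k$, and by scaling its derivatives of order $l\leq k$ have $L^1$ norm $O(2^{jl})$. The integer translates of $\theta_0$ add up to $1$. Cutting the cube into $2^{2n}$ equal cubes shows that $\theta_j$ is a convex combination of translates of $\theta_{j+1}$, all supported in $\supp\theta_j$.

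Suppose that $\Lambda(\phi)\neq0$. Then we can choose inductively translates $\theta_j'$ of $\theta_j$, with nested supports, such that $|\Lambda(\phi\theta_j')|\geq|\Lambda(\phi\theta_0')|>0$. These supports meet $\supp\psi$ and have diameter $O(2^{-j})$, so they shrink to a point $a\in D$. Let $p$ be given by Lemma \ref{jets} at $a$. For large $j$, the derivatives of order $i\leq k$ of $\phi-fp$ are $O(2^{-j(k+1-i)})$ on $\supp\theta'_j$. By Leibniz' rule,
$$\Lambda(\phi\theta_j')=\Lambda\big((\phi-fp)\theta_j'\big)=O(2^{-j}),$$
which is a contradiction.
\end{proof}

\subsection{The extension operator}
As in \cite{AM1}, we use the holomorphic form
$$b(\zeta,z)=\sum_{i=1}^n\Big(\int_0^1\frac{\partial f}{\partial\zeta_i}(\zeta+t(z-\zeta))\,dt\Big)d\zeta_i ,$$
which satisfies $\langle b,\zeta-z\rangle=f(\zeta)-f(z)$. For $z\in D$ and $0\leq\varepsilon\leq|\rho(z)|/4$, we define on $D_{-\varepsilon}$
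$$B_\varepsilon=-\frac{nC_N}N\,w_\varepsilon^{-N}\,b\wedge(\db Q_\varepsilon)^{n-1}.$$
These forms do not depend on the choice of affine coordinates. For reasons of degree, $b\wedge(\db Q_\varepsilon)^n=0$. Contracting this identity with $\sum(\zeta_i-z_i)\partial/\partial\zeta_i$, which sends $\db Q_\varepsilon$ to $-\db w_\varepsilon$, gives
$(f(\zeta)-f(z))(\db Q_\varepsilon)^n=n\,\db w_\varepsilon\wedge b\wedge(\db Q_\varepsilon)^{n-1}$. Therefore
\begin{equation}\label{dB}
\db B_\varepsilon=(f(\zeta)-f(z))\,P_\varepsilon .
\end{equation}
Since $(\db r_\varepsilon\wedge\partial r_\varepsilon)^2=0$, the coefficients of $r_\varepsilon^{j+1}(\db Q_\varepsilon)^j$ are homogeneous polynomials of degree $j+1$ in $r_\varepsilon$ and its derivatives. As $N-n=k+1$, we can write
\begin{equation}\label{shape}
B_\varepsilon=\Phi_\varepsilon^{-N}\,r_\varepsilon^{k+1}\,b\wedge\Pi_\varepsilon ,
\end{equation}
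where the coefficients of $\Pi_\varepsilon$ are universal homogeneous polynomials of degree $n$ in $r_\varepsilon$ and its derivatives. In the same way, $P_\varepsilon$ is $r_\varepsilon^{k+1}$ times a form which is smooth up to the boundary of $D_{-\varepsilon}$. So for $\varepsilon>0$ the forms $B_\varepsilon$ and $P_\varepsilon$, extended by zero, are of class $C^k$ with compact support in $D$.

We define the kernel $K_\varepsilon$ and the function $G$ by
\begin{equation}\label{defG}
K_\varepsilon(\cdot,z)\,dV=L\,\db\big(\tilde g\,B_\varepsilon(\cdot,z)\big),\qquad G(z)=\int_D\frac{\overline{f(\zeta)}}{f(\zeta)}\,K_0(\zeta,z)\,dV(\zeta).
\end{equation}
The convergence of the integral is shown in the next section.

\section{Estimates of the extension operator}\label{s4}

\begin{proposition}\label{kernel}
For $a,z\in D$ and $0\leq\varepsilon\leq|\rho(z)|/4$,
$$|K_\varepsilon(a,z)|\leqs\frac{\gamma(a)\,|\rho(a)|}{|\Phi(a,z)|^{n+2}},\qquad|d_zK_0(a,z)|\leqs\frac{\gamma(a)}{|\Phi(a,z)|^{n+2}}.$$
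\end{proposition}

\begin{proof}
We may assume that $a\in D_{-\varepsilon}$, since $K_\varepsilon(a,z)=0$ otherwise. Put $\delta=|\rho(a)|$ and $\omega=|\Phi(a,z)|/\delta$. By \eqref{convex}, $\omega\geq\frac12$. We compute in affine coordinates $u$, with $\zeta=a+Au$ and $\|Au\|_a=|u|$. By \eqref{metric},
\begin{equation}\label{A}
|Au|\leqs\delta^{1/2}|u|,\quad|\langle\partial\rho(a),Au\rangle|\leqs\delta|u|,\quad|A^{-1}|\leqs\delta^{-1},\quad|\det A|^2\eqs\delta^{n+1}.
\end{equation}
The coordinates $y=A^{-1}(z-a)$ of $z$ satisfy $|y|\leqs\omega$, because \eqref{metric} and \eqref{convex} give $|y|^2\leqs\omega+(\omega+1)^2$.

Call a function of $u$ \emph{tame} if its value and each of its derivatives at $u=0$ are bounded independently of $a$, $z$ and $\varepsilon$. Sums, products, conjugates and derivatives of tame functions are tame. So is the inverse of a tame function whose modulus at $0$ is $\geqs1$. We examine the factors of $K_\varepsilon$ in turn.

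\smallskip
\emph{The function $\rho$.} By \eqref{A}, the first derivatives of $\rho$ at $u=0$ are $O(\delta)$, and those of order $j\geq2$ are $O(\delta^{j/2})$. So $\rho/\delta$ and $r_\varepsilon/\delta$ are tame, and so are the coefficients of $\delta^{-N}r_\varepsilon^{k+1}\Pi_\varepsilon$. The matrix of the metric is the complex Hessian of $-\log(-\rho/\delta)$. It is tame and equals the identity at $0$, so its inverse is tame.

\smallskip
\emph{The function $f$.} Put $f_a=f/F(a)$. Its derivatives of order at most $\mu$ at $0$ are bounded by $1$, by the definition of $F$. Those of order $j\geq\mu$ are $O(\delta^{j/2}/F(a))=O(1)$ on the whole of $D$, by \eqref{A} and Lemma \ref{lower}. So $f_a$ is tame. Hence $F^2/F(a)^2$ is tame, with value $1$ at $0$, and by \eqref{defM} the coefficients $F(a)c_\alpha$ of $F(a)M$ are tame. Moreover, $D$ being convex, Taylor's formula gives for each multi-index $\beta$
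\begin{equation}\label{taylor}
|\partial_u^\beta f_a(u)|\leqs(1+|u|)^\mu\qquad\text{whenever }a+Au\in D.
\end{equation}
Thus the coefficients $\int_0^1\frac{\partial f}{\partial u_i}(ty)\,dt$ of $b$ at $u=0$, and their first derivatives in $y$, are $O(F(a)\omega^\mu)$.

\smallskip
\emph{The function $\Phi_\varepsilon$.} We have $\Phi_\varepsilon=r_\varepsilon+\sum_i(u_i-y_i)\,\partial\rho/\partial u_i$. So $\Phi_\varepsilon/(\delta\omega)$ and its first derivatives in $y$ are tame. Its modulus at $0$ is at least $\frac12$, because $\varepsilon\leq|\Phi(a,z)|/2$ by \eqref{convex}. Hence $(\delta\omega)^N\Phi_\varepsilon^{-N}$ and its first derivatives in $y$ are tame. Here $\omega$ is treated as a constant.

\smallskip
Now apply Leibniz' rule to $L\db(\tilde gB_\varepsilon)$ at $u=0$, using \eqref{shape}. Only antiholomorphic derivatives of order at most $k$ occur. None falls on $b$, which is holomorphic, and those of $\tilde g$ are $O(\gamma(a))$ by \eqref{gamma}. So the coefficient of $dV(u)$ is at most a constant times
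$$F(a)^{-1}\cdot\gamma(a)\cdot(\delta\omega)^{-N}\cdot\delta^N\cdot F(a)\omega^\mu=\gamma(a)\,\omega^{-n-2},$$
and so are its first derivatives in $y$. By \eqref{A}, $dV(u)\eqs\delta^{-n-1}dV(\zeta)$, and passing from $d_y$ to $d_z$ costs a factor $\delta^{-1}$. Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: $G$ is a holomorphic extension of $g$]
Since $D$ is bounded, $\gamma$ is integrable. By Proposition \ref{kernel} and \eqref{convex}, $|K_\varepsilon(\cdot,z)|\leqs|\rho(z)|^{-n-2}\gamma$. As $K_0$ is holomorphic in $z$, the function $G$ is well defined and holomorphic on $D$.

Let $h$ be any holomorphic extension of $g$ to $D$, given by Theorem B. By (b), $\phi=\tilde g-h$ satisfies \eqref{flat}. Fix $z\in X\cap D$ and $0<\varepsilon\leq|\rho(z)|/4$. Using successively Proposition \ref{kill}, \eqref{dB}, \eqref{fT} and Theorem \ref{thBA}, we get
$$T[\db(\tilde gB_\varepsilon)]=T[\db(hB_\varepsilon)]=T[fhP_\varepsilon]=\int_DhP_\varepsilon=h(z)=g(z).$$
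The left-hand side is $\int_D(\overline f/f)K_\varepsilon(\cdot,z)\,dV$. When $\varepsilon\to0$, $K_\varepsilon$ tends to $K_0$ pointwise, and dominated convergence gives $G(z)=g(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: the estimate for $q<+\infty$]
This is Schur's test. Put $H(\zeta,z)=|\rho(\zeta)|\,|\Phi(\zeta,z)|^{-n-2}$ and $\sigma=1-\frac1q\in[0,1)$. Lemma \ref{integral} gives
$$\int_DH\,|\rho(\zeta)|^{-1/q}\,dV(\zeta)\leqs|\rho(z)|^{-1/q},\qquad\int_DH\,|\rho(z)|^{-\sigma}\,dV(z)\leqs|\rho(\zeta)|^{-\sigma}.$$
By Proposition \ref{kernel}, H\"older's inequality and the first bound,
$$|G(z)|^q\leqs\Big(\int_DH(\zeta,z)\gamma(\zeta)\,dV(\zeta)\Big)^q\leqs|\rho(z)|^{-\sigma}\int_DH(\zeta,z)\,|\rho(\zeta)|^\sigma\gamma(\zeta)^q\,dV(\zeta).$$
Integrating in $z$ and using the second bound, we obtain $\|G\|_{L^q(D)}\leqs\|\gamma\|_{L^q(D)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: the estimate for $q=+\infty$]
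We may assume that $\gamma\leq1$. Proposition \ref{kernel} and Lemma \ref{integral} give $|dG|\leqs|\rho|^{-1}$. We recall why this bounds the $BMO$ norm. Assume that $0\in D$. By convexity, $|\rho((1-t)z)|\geqs|\rho(z)|+t$ for $z\in D$ and $t\in[0,1]$. So for $0<R\leq1$ the function $G_R(z)=G((1-R)z)$ satisfies
$$|dG_R|\leqs R^{-1},\qquad|G-G_R|\leqs\log(1+R/|\rho|)\leqs(R/|\rho|)^{1/2}.$$
Let $U$ be the intersection of $D$ with a ball of radius $R$ centered in $D$. It is convex, its volume is $\eqs R^{2n}$, and $\int_U|\rho|^{-1/2}dV\leqs R^{2n-1/2}$. Hence the oscillation of $G_R$ on $U$ and the mean of $|G-G_R|$ on $U$ are bounded. Balls of radius greater than $1$ are covered by the $L^1$ estimate.
\end{proof}

\section{Divided differences}\label{s5}

Fix $\kappa\in(0,\frac13)$. Consider an affine disc $\{z+\lambda\xi:|\lambda|<1\}$ contained in $D$, $\xi\neq0$, and distinct numbers $\lambda_1,\dots,\lambda_j$, $j\geq1$, with $|\lambda_i|<3\kappa$ and $z+\lambda_i\xi\in X$. The quantity $c_\infty(g)$ of \cite{AM1} is the supremum, over all these choices, of the modulus of the divided difference of $\lambda\mapsto g(z+\lambda\xi)$ at $\lambda_1,\dots,\lambda_j$. By Cauchy's formula it is finite whenever $g$ has a bounded holomorphic extension. As in \cite{AM1}, we construct $\tilde g$ by gluing interpolation polynomials. Uniformity now comes from a normal family.

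\begin{proof}[Proof of Corollary \ref{cor}]
We keep the coordinates $u=(u',u_n)$ at $a$ and the functions $f_a$ from the proof of Proposition \ref{kernel}. By \eqref{A} and \eqref{metric}, there is $c>0$, independent of $a$, such that the ball $\{|u|<2c\}$ lies in $D$ and $\|\cdot\|_\zeta\eqs\|\cdot\|_a$ on it. We claim that $g$ has a holomorphic extension $g_a$ to a ball $\{|u|<c'\}$, with $|g_a|\leqs c_\infty(g)$ and $c'$ independent of $a$.

By \eqref{taylor}, the $f_a$ form a relatively compact family of holomorphic functions on $\{|u|<2c\}$. Their jets of order $\mu$ at $0$ have norm $1$, so no element $f_*$ of the closure is zero. By compactness, it suffices to prove the claim for all $f_a$ close to a given $f_*$. After a rotation, we can choose $0<c'<c''<3\kappa c$ so that $f_*$ has no zero on $\{|u'|\leq c',\ |u_n|=c''\}$. For $f_a$ close to $f_*$ and $|u'|<c'$, the function $f_a(u',\cdot)$ then has a fixed number of zeros in $\{|u_n|<c''\}$. Since $f$ is minimal, they are simple for $u'$ outside a proper analytic set. For such $u'$, let $g_a(u',\cdot)$ be the Lagrange polynomial of $g$ at these zeros, or $0$ if there are none. It is holomorphic in $u$, and Newton's formula gives $|g_a|\leqs c_\infty(g)$. By Riemann's theorem, $g_a$ extends across the exceptional set, and $g_a=g$ on $X$ by continuity. This proves the claim.

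The first paragraph shows that the metric is slowly varying. By \cite[Theorem 1.4.10]{Hor}, there is a locally finite smooth partition of unity $(\chi_j)$ on $D$, subordinate to balls $\{\|\zeta-a_j\|_{a_j}<c'\}$ of bounded overlap, whose derivatives of each order are uniformly bounded with respect to the metric. Put $\tilde g=\sum_j\chi_jg_{a_j}$. Then $\db^\alpha\tilde g=\sum_jg_{a_j}\db^\alpha\chi_j$, so $\gamma\leqs c_\infty(g)$. On $X\cap D$ this sum equals $g\,\db^\alpha1$, so $\tilde g$ extends $g$ and satisfies (b). Theorem \ref{main} applies.
\end{proof}

\section{An example}\label{s6}

We use the configuration of lines of \cite[Section 6]{AM1}.

\begin{example}[$k=m$ is not enough]\label{ex}
Let $\rho(z)=|z_1-1|^2+|z_2|^2-1$ and $f(z)=\prod_{i=1}^m(z_2-\alpha_iz_1)$, where $\alpha_1=0,\alpha_2,\dots,\alpha_m$ are distinct. Then $X$ is transverse to $bD$, and Theorem \ref{main} fails for $q=1$ if $k$ is replaced by $m$.
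\end{example}

Each line of $X$ meets $D$, which gives transversality. Let $\chi\in C_c^\infty(\cc)$ equal $1$ near $0$ and vanish near $\alpha_2,\dots,\alpha_m$. Since $\operatorname{Re}z_1>0$ on $D$, we can put
$$\tilde g(z)=z_1^{-s}\chi(z_2/z_1),\qquad s=\frac{7-m}2 .$$
This function is holomorphic near $X\cap D$, so (b) holds. We have $|\rho|\leq2|z_1|$ on $D$. Hence, with $k=m$, the function $\gamma$ is $O(|z_1|^{-s-m/2})=O(|z_1|^{-7/2})$. It is supported in a cone $|z_2|\leqs|z_1|$, so it is integrable. For any $l$, the product of $\tilde g$ by a large power of $|\rho|$ vanishes to order $l$ on $bD$, as required in \cite{AM1}.

Let $G$ be a holomorphic extension of the restriction of $\tilde g$ to $X\cap D$. For small $z_1$ with $|\arg z_1|<\pi/4$, the slice of $D$ above $z_1$ is a disc of radius $R\eqs|z_1|^{1/2}$. The divided difference of $G(z_1,\cdot)$ at the points $\alpha_iz_1$ has modulus $\eqs|z_1|^{-s-m+1}$. By Cauchy's formula it is at most a constant times $R^{-m-1}\int_{|z_2|<R}|G|\,dV(z_2)$. Therefore
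$$\int_{|z_2|<R}|G(z_1,z_2)|\,dV(z_2)\geqs|z_1|^{-s-\frac m2+\frac32}=|z_1|^{-2},$$
and $G$ does not belong to $L^1(D)$.

\end{document}
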